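\documentclass[12pt]{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SvN}{S_{\text{vN}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Interspecies entanglement and impurity visibility in large lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations on short chains show that impurity atoms in a lattice Bose gas lose visibility as they become entangled with the majority species, and that this entanglement can be very small. We determine how it behaves on large lattices, working with the exact ground state of the two-species Bose-Hubbard model on $M$ sites in any dimension. For a fixed number of impurities in a repulsive gas, we prove that the entanglement entropy is of order $\log M$ at every nonzero interspecies coupling, whatever the phase of the gas. For one impurity in a Mott insulator, at weak coupling or at small tunnelling below the excitation threshold, we find the exact relation to the visibility $V$: the entropy is $(1-V)\log M$ to leading order, while the purity approaches $V^2$. At finite impurity density we prove a volume law whenever the species share a finite fraction of the sites, which they always do in a weakly coupled mixture of two repulsive gases. This extensive entanglement can be certified from site-resolved images.
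\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Mixtures of cold atoms allow a few impurities to be placed in a strongly correlated gas and then measured separately from it \cite{Gadway2010,Catani2012}. For bosons in an optical lattice, the dressing of these impurities has been followed across the superfluid to Mott insulator transition and into the regime of strong coupling \cite{Colussi2023,Hartweg2025,Zhang2026}. Dressing also entangles the two species, so that a measurement of the impurities alone samples a mixed state.

Sarkar, McEndoo, Schneble and Daley \cite{Sarkar2020} related this entanglement to the visibility, the height of the peak in the momentum distribution. They solved the two-atom problem, computed many-body entropies on six sites, and compared them with visibilities on longer chains. They found that the visibility generally falls as the entropy rises, and that the entropy remains negligible in a deep Mott insulator until the coupling reaches a threshold. Other studies have treated interspecies entanglement near the Mott lobes \cite{Wang2016} and in few-body lattices \cite{Yordanov2023,Isaule2026}. Most recently, Youcef Khodja \textit{et al} \cite{Khodja2026} resolved the Schmidt decomposition of a lattice polaron in momentum and energy by exact diagonalisation.

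The dependence on system size has been studied within approximations. The closest result for one particle is that of Perroni, Marigliano Ramaglia and Cataudella \cite{Perroni2010}. Using a variational state, they found a logarithmically growing entropy for an electron coupled to free phonons. At finite density, volume laws have been derived in Gaussian field theories of coupled Luttinger liquids \cite{Furukawa2011,Murtadho2025} and binary condensates \cite{Yoshino2021}, and for typical rather than ground states \cite{Ghaffari2026}. We know of no proof of either scaling for the interacting lattice model.

Here we prove both, and we turn the observed connection between entropy and visibility into an exact asymptotic law. In particular, delocalised impurities in a repulsive gas of fixed filling have no regime of bounded entanglement at nonzero coupling. The small entropies found in the Mott insulator belong to a logarithm with a small coefficient, and for one impurity that coefficient is the loss of visibility. All of our results are analytical.

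In section~\ref{model} we define the model and state three general estimates. Section~\ref{few} treats a fixed number of impurities, with no assumption on the phase of the majority species. Section~\ref{mott} derives the relation to the visibility, and section~\ref{finite} treats a finite density of impurities. We summarise in section~\ref{Conclusion}. The supporting estimates are proved in \ref{appendix}.

\section{Model}
\label{model}

We take a periodic cubic lattice of $M=L^d$ sites, in any dimension $d\geq1$. The $N_1$ majority atoms have annihilation operators $b_x$ and occupations $n_x$, and the $N_2$ impurities have occupations $m_x$. Writing $g\equiv U_{12}$ for the interspecies coupling, the Hamiltonian is
\begin{align}
H&=H_1+H_2+gW,\qquad W=\sum_x n_xm_x,\label{H}\\
H_1&=J_1\sum_{\av{xy}}(b_x^\dagger-b_y^\dagger)(b_x-b_y)+\frac{U_1}{2}\sum_xn_x(n_x-1).
\end{align}
Each bond is counted once, $H_2$ has the same form with parameters $J_2,U_2$, and $J_1,J_2>0$. Up to an additive constant this is the model of Ref.~\cite{Sarkar2020}. The fillings are $\nu_\sigma=N_\sigma/M$, and we keep $0<\nu_-\leq\nu_1\leq\nu_+$ throughout.

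By the Perron-Frobenius theorem, the ground state $\Psi$ is unique, translation invariant and positive in the Fock basis. Its energy is $E$, and $\av{\cdot}$ denotes expectation in $\Psi$ unless another state is indicated. The reduced state of species $\sigma$ is $\rho_\sigma$, and
\begin{align}
\SvN=-{\rm Tr}\{\rho_\sigma\log\rho_\sigma\},
\end{align}
with logarithms to base two. We write $E_\sigma$ for the ground state energy of $H_\sigma$ and $\Omega$ for the ground state of $H_1$, and we set
\begin{align}
D=H_1-E_1+1\geq1.
\end{align}
The letters $c,C$ denote positive constants that may change from line to line. They can depend on the fixed parameters of the model but never on $M$, and $L$ is taken sufficiently large.

Let $T_x$ translate the majority species only. The projector $\Pi_p=M^{-1}\sum_xe^{ip\cdot x}T_x$ selects its total quasi-momentum, which has the distribution $\pi(p)=\|\Pi_p\Psi\|^2$. Since $\rho_1$ commutes with translations, it is block diagonal in $p$, with blocks of trace $\pi(p)$. Therefore
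\begin{align}
\SvN\geq-\sum_p\pi(p)\log\pi(p).\label{shannon}
\end{align}

We will need three estimates. The first two say that a repulsive gas pays energy for a crowded site and for an empty region. Both are operator inequalities at particle number $N_1$.

\begin{lemma}\label{crowded}
If $U_1>0$, then $n_x^2\leq CD$. The constant is uniform for $J_1$ in a bounded interval.
\end{lemma}

\begin{lemma}\label{empty}
If $U_1>0$, there are $c$ and $\ell_0$ such that, for any family of disjoint cubes $B$ of side $\ell$ with $\ell_0\leq\ell<L$,
\begin{align}
H_1-E_1\geq c\,\ell^d\sum_BP_B-J_1\sum_{\av{xy}\in\partial}(n_x+n_y).
\end{align}
Here $P_B$ projects onto states with no majority atom in $B$, and $\partial$ is the set of bonds leaving the cubes.
\end{lemma}

The third estimate says that an allowed tunnelling process cannot be absent from the ground state.

\begin{lemma}\label{harnack}
Let $K$ be a symmetric matrix in the Fock basis, with zero diagonal and $0\leq K_{\alpha\beta}\leq-H_{\alpha\beta}$ for $\alpha\neq\beta$. Suppose that $\av{K(H-E+K)K}\leq\Gamma$. Then every vector $u$ with non-negative entries and $\|u\|\leq1$ satisfies
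\begin{align}
\av{u|\Psi}\geq\frac{\av{u|K\Psi}^3}{3\Gamma}.
\end{align}
\end{lemma}

\section{A fixed number of impurities}
\label{few}

An impurity disturbs the gas only where it sits, and a local disturbance should contain many momenta. Equation~\eqref{shannon} would then make the entropy large. The difficulty is to prove this without knowing the excitations of the gas. We do so by comparing a local sum rule with a bound on macroscopic currents.

\begin{theorem}\label{log}
Fix $U_1>0$, $U_2\in\mathbb R$, $N_2\geq1$ and $G>0$. There are $c>0$ and $L_0$ such that, for all $L\geq L_0$ and $|g|\leq G$,
\begin{align}
c\,g^2\log M\leq\SvN\leq N_2\log M.
\end{align}
\end{theorem}

The upper bound follows from the dimension of the impurity Hilbert space. We prove the lower bound for $g\neq0$, with all constants uniform in $|g|\leq G$.

To describe the gas near the impurities, we call any function $X$ from impurity configurations to lattice sites a \textit{marker}. An operator such as $n_X$ acts at the site selected by the current impurity configuration. A \textit{local polynomial} is a number-conserving sum of products of $b$ and $b^\dagger$ at marked sites, with the number of terms, the degree and the coefficients bounded independently of $M$. For example, $W$ is a sum of $N_2$ terms $n_X$. We also set $H_0=H_1+H_2-E$, so that
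\begin{align}
H_0\Psi=-gW\Psi.\label{eigen}
\end{align}

\begin{lemma}\label{moments}
Under the assumptions of theorem~\ref{log}, $\|H_0-D\|\leq C$, and $\av{e^{n_X}}\leq C$ for every marker. Every local polynomial $Y$, including $Y=1$, satisfies $\|Y\Psi\|\leq\|DY\Psi\|\leq C$, uniformly in the choice of markers.
\end{lemma}

\subsection{Kinetic energy next to an impurity}

Define the current operators
\begin{align}
O_x=i[H_1,n_x]=iJ_1\sum_{y\sim x}(b_x^\dagger b_y-b_y^\dagger b_x),\qquad O=\sum_xm_xO_x,
\end{align}
where $y\sim x$ runs over neighbours. The sum rule that we use is
\begin{align}
\kappa\equiv2\,{\rm Im}\av{W\Psi|O\Psi}=\av{[W,[H_1,W]]}
=J_1\sum_{\av{xy}}\av{(m_x-m_y)^2(b_x^\dagger b_y+b_y^\dagger b_x)}.\label{kappa}
\end{align}
Every term on the right is non-negative. We first show that $\kappa\geq\kappa_0>0$ uniformly in $M$.

For a marker $X$ and a lattice unit vector $\hat e$, put $K=J_1(b_X^\dagger b_{X+\hat e}+{\rm H.c.})$. Lemma~\ref{moments} allows us to take $\Gamma=C$ in lemma~\ref{harnack}. Choosing $u=K\Psi/\|K\Psi\|$ gives $\av K\geq c\av{K^2}^2$. The entries of $K^2$ are non-negative, and its diagonal is at least $J_1^2(n_X+n_{X+\hat e})$. Together with the Cauchy-Schwarz inequality, this yields
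\begin{align}
c\,\av{n_X+n_{X+\hat e}}^2\leq\av K\leq2J_1\sqrt{\av{n_X}\av{n_{X+\hat e}}}\leq C\av{n_X}^{1/2}.\label{chain}
\end{align}
In particular, $\av{n_X}\geq c\av{n_{X+\hat e}}^4$.

Now apply lemma~\ref{empty}, separately for each impurity configuration, to a cube with a corner at $X$. Since $\av D\leq C$ and all marked densities are bounded, we obtain $c\ell^d\av{P_B}\leq C\ell^{d-1}$. For a fixed large $\ell$, the cube is therefore occupied with probability at least $1/2$. It follows that $\av{n_{X+z}}\geq1/(2\ell^d)$ for some displacement $z$ in the cube. At most $d\ell$ applications of \eqref{chain} give $\av{n_X}\geq c$, and hence $\av K\geq c$.

For $L>N_2$ we can choose the marker so that $m_X\geq1$ and $m_{X+\hat e}=0$ in every configuration. Equation~\eqref{kappa} then gives $\kappa\geq\av K\geq\kappa_0$.

\subsection{Currents at low energy}

Next we adapt the gauge argument behind Bloch's theorem on persistent currents \cite{Bohm1949,Watanabe2019}. Let $f$ be a real function with $|f_x|\leq1$. Conjugating $H_1$ by $\exp(it\sum_xf_xn_x)$ multiplies each tunnelling term by a phase, and leaves the operator bounded below by $E_1$. We expand the phases using $|e^{i\theta}-1-i\theta|\leq\theta^2/2$, and bound the remainder using $\pm(zb_x^\dagger b_y+{\rm H.c.})\leq|z|(n_x+n_y)$. The result is
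\begin{align}
\pm t\sum_xf_xO_x\leq H_1-E_1+4dJ_1N_1t^2.
\end{align}
Taking $t=M^{-1/2}$ gives
\begin{align}
\Big\|D^{-1/2}\sum_xf_xO_x\,D^{-1/2}\Big\|\leq C\sqrt M.\label{bloch}
\end{align}
This extends to complex $f$ by separating real and imaginary parts.

By translation symmetry, $\Pi_pO_x\Pi_{p'}=M^{-1}\Pi_p\sum_yf_yO_y\Pi_{p'}$ for a plane wave $f$ of unit modulus. Each momentum block of $D^{-1/2}O_xD^{-1/2}$ thus has norm at most $CM^{-1/2}$. For a set $\cA$ of momenta, with $\Pi_\cA=\sum_{p\in\cA}\Pi_p$, we conclude that
\begin{align}
\|D^{-1/2}\Pi_\cA O\,\Pi_\cA D^{-1/2}\|\leq C|\cA|M^{-1/2}.\label{block}
\end{align}
Here we used that $O$ is a sum of $N_2$ operators $O_x$ in each impurity configuration.

\subsection{Spreading in momentum}

Let $\chi=(1-\Pi_\cA)\Psi$, and let $w=\|\chi\|^2$ be the weight of $\pi$ outside $\cA$. We split the sum rule as
\begin{align}
\av{W\Psi|O\Psi}=\av{(1-\Pi_\cA)W\Psi|O\Psi}+\av{\Pi_\cA W\Psi|O\chi}+\av{W\Psi|\Pi_\cA O\,\Pi_\cA\Psi}.
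\end{align}
The projector commutes with $H_0$ and $D$. By \eqref{eigen}, the first term equals $-g^{-1}\av{\chi|H_0O\Psi}$, which is at most $C\sqrt w/|g|$ in modulus by lemma~\ref{moments}. Lemma~\ref{crowded} gives $O^2\leq CD$, so the second term is bounded by $C\|D^{1/2}W\Psi\|\sqrt w\leq C\sqrt w$. The third is bounded by \eqref{block} and lemma~\ref{moments}. Hence, for every $\cA$,
\begin{align}
\kappa_0\leq\frac{C\sqrt w}{|g|}+\frac{C|\cA|}{\sqrt M}.\label{spread}
\end{align}

There is thus a constant $c_1>0$ such that every set of at most $c_1\sqrt M$ momenta misses a weight $w\geq cg^2$. One such set consists of the momenta with $\pi(p)>1/(c_1\sqrt M)$. The remaining momenta contribute at least $cg^2\log(c_1\sqrt M)$ to \eqref{shannon}, which proves theorem~\ref{log}.

\section{Entanglement and visibility in the Mott insulator}
\label{mott}

We now take one impurity and determine the coefficient of the logarithm. In the frame of the impurity \cite{LLP1953}, the ground state is $\Psi=M^{-1/2}\sum_xT_x\Phi\otimes|x\rangle$. Here $\Phi$ is the positive ground state of
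\begin{align}
h=H_1-E_1+J_2\sum_{\hat e}(1-T_{\hat e})+g(n_0-\nu_1),\label{h}
\end{align}
and the sum runs over all $2d$ unit vectors. Its eigenvalue $\lambda$ obeys $-C\leq\lambda\leq\av{\Omega|h|\Omega}=0$.

It is known that the Schmidt decomposition is then labelled by momentum (see, e.g., Ref.~\cite{Khodja2026}). The eigenvalues of $\rho_2$ are $\pi(p)=\|\Pi_p\Phi\|^2$, which is also the momentum distribution of the impurity, and \eqref{shannon} is an equality. Positivity of $\Phi$ puts the peak at $p=0$, so the visibility is $V=\pi(0)$. It is at least the quasiparticle residue $Z=\av{\Omega|\Phi}^2$. Spreading the remaining weight uniformly shows that
\begin{align}
\SvN\leq1+(1-V)\log M.\label{upper}
\end{align}
To leading order, this bound is attained in the two limiting cases discussed in Ref.~\cite{Sarkar2020}: a product state with $V=1$, and a tightly bound pair with $V=1/M$. In a Mott insulator it is also attained at intermediate visibilities.

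\begin{theorem}\label{law}
Let $N_2=1$ and $U_1>0$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] The gap of $H_1$ at particle number $N_1$ is at least $\Delta>0$ for all lattice sizes considered, and $|g|\leq g_0$. Here $g_0>0$ is a constant independent of $M$.
\item[(b)] The filling $\nu_1$ is an integer, $|g|<U_1$, and $J_1\leq J_0$. Here $J_0>0$ is a constant depending only on $d,\nu_1,U_1$ and $g$.
\end{itemize}
Then $cg^2\leq1-V\leq Cg^2$ and, as $M\to\infty$,
\begin{align}
\SvN=(1-V)\log M+o(\log M),\qquad{\rm Tr}\,\rho_2^2=V^2+o(1),\qquad V=Z+o(1).\label{main}
\end{align}
\end{theorem}

Case (b) requires no assumption about gaps and allows any $J_2$. As $J_1\to0$, it covers all couplings below the threshold $|g|=U_1$ at which a single impurity can create a particle-hole pair \cite{Sarkar2020}. The theorem also shows that the factor $g^2$ in theorem~\ref{log} cannot be improved in general.

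\subsection{Stability of the dressed impurity}

In both cases we will show that $H_1$ has a uniform gap $\Delta$ and that, for some $\vartheta>0$ independent of $M$,
\begin{align}
h\geq\vartheta\,(H_1-E_1-\Delta/2).\label{stable}
\end{align}
The min-max principle then puts the second eigenvalue of $h$ at or above $\vartheta\Delta/2$. Since $\lambda\leq0$, the gap of $h$ is at least $\vartheta\Delta/2$, and taking the expectation of \eqref{stable} in $\Phi$ gives $Z\geq1/2$.

In case (a), the term proportional to $J_2$ in \eqref{h} is non-negative, so lemma~\ref{crowded} gives $h\geq(1-C|g|)(H_1-E_1)-C|g|$. This implies \eqref{stable} for small $|g|$.

For case (b) we use theorem~1 of Yarotsky \cite{Yarotsky2006}. It concerns a translation-invariant, finite-range Hamiltonian $\sum_x(h_x+\phi_x)$ on a periodic cube, with possibly infinite-dimensional sites. Each $h_x$ is diagonal in a product basis, annihilates a common product state, and is at least one on the orthogonal complement of that state on its support. If $\pm\phi_x\leq\alpha h_x+\beta$ for sufficiently small constants $\alpha,\beta$, then the ground state is unique and has a gap independent of the volume. The gap bound obtained in the proof is uniform over these perturbations.

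We may assume $g\neq0$. Choose $g'$ of the same sign, with $|g|<|g'|<U_1$. Then choose $\mu$ such that both $\mu$ and $\mu-g'$ lie strictly between $(\nu_1-1)U_1$ and $\nu_1U_1$. With $v(n)=U_1n(n-1)/2$, the functions $v(n)-\mu n$ and $v(n)-(\mu-g')n$ both have their unique minimum at $n=\nu_1$. For small $J_1$, Yarotsky's theorem therefore applies to
\begin{align}
\tilde H=\sum_x[v(n_x)-\mu n_x]-J_1\sum_{\av{xy}}(b_x^\dagger b_y+{\rm H.c.})
\end{align}
on Fock space. By uniqueness and continuity in $J_1$, its ground state contains $\nu_1M$ atoms. This gives a gap $\Delta$ for $H_1$ that is uniform in $M$ and in small $J_1$.

Now separate the origin by writing $\tilde H=\tilde H'+v(n_0)-\mu n_0-K_0$, where $K_0$ contains the tunnelling to and from that site. A product trial state shows that the ground state energies satisfy $\tilde E\leq\tilde E'+v(\nu_1)-\mu\nu_1$. At particle number $N_1$ we have $\tilde H-\tilde E=H_1-E_1$, so
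\begin{align}
H_1-E_1+g'(n_0-\nu_1)&\geq v(n_0)-v(\nu_1)-(\mu-g')(n_0-\nu_1)-K_0\nonumber\\
&\geq-K_0\geq-CJ_1D,
\end{align}
where the last step uses lemma~\ref{crowded}. Multiplying by $g/g'\in(0,1)$ gives $h\geq(1-g/g'-CJ_1)(H_1-E_1)-CJ_1$. This implies \eqref{stable} for small $J_1$.

\subsection{Locality of the dressing cloud}

We next show that $\Phi$ can be approximated by a local operator acting on $\Omega$, uniformly in $M$. Because the occupations are unbounded, we use the growth of moments, as in the theory of Stieltjes vectors \cite{Masson1972}.

Let $Y$ be a number-conserving product of $r$ operators $b$ and $b^\dagger$. Lemma~\ref{moments} at $g=0$ gives $\av{e^{n_0}}_\Omega\leq C$, so H\"older's inequality yields
\begin{align}
\|Y\Omega\|^2\leq\av{(n_0+r)^r}_\Omega\leq(Cr)^r.\label{word}
\end{align}
Moreover,
\begin{align}
(h-\lambda)Y\Omega=\Big([H_1,Y]+J_2\sum_{\hat e}(Y-T_{\hat e}YT_{\hat e}^\dagger)+(gn_0-g\nu_1-\lambda)Y\Big)\Omega.
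\end{align}
The right side contains products of at most $r+2$ operators, with coefficients whose moduli sum to at most $C(r+1)$. Their supports extend at most one step beyond that of $Yn_0$. By induction, $(h-\lambda)^k\Omega$ is a sum of products of at most $2k$ operators acting on $\Omega$. These lie within distance $k$ of the origin, and their total coefficient is at most $(Ck)^k$. Equation~\eqref{word} now gives $\|(h-\lambda)^k\Omega\|\leq(Ck)^{2k}$. Summing the power series of $\cosh$, we find an $a>0$ independent of $M$ with
\begin{align}
\av{e^{a\sqrt{h-\lambda}}}_\Omega\leq C.\label{expmoment}
\end{align}

Choose a continuous function $F$ on $[0,\infty)$ with $F(0)=1$ that vanishes from $\vartheta\Delta/2$ onwards. Then $F(h-\lambda)\Omega=\sqrt Z\,\Phi$. Bernstein's weighted approximation theorem \cite{Lubinsky2007} states that a compactly supported continuous function on $\mathbb R$ can be approximated by polynomials in the norm $\sup_t|\cdot|\,e^{-a|t|/2}$. Apply it to $F(t^2)$ and keep the even part. For each $\epsilon>0$ this gives a polynomial $q$, independent of $M$, with $|F(s)-q(s)|\leq\epsilon e^{a\sqrt s/2}$ for $s\geq0$. Using \eqref{expmoment} and $Z\geq1/2$, we obtain
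\begin{align}
\|\Phi-Y_\epsilon\Omega\|\leq C\epsilon,\qquad Y_\epsilon\Omega=Z^{-1/2}q(h-\lambda)\Omega.\label{local}
\end{align}
Here $Y_\epsilon$ is a polynomial in $b,b^\dagger$ whose degree, range and coefficients are bounded in terms of $\epsilon$ alone.

\subsection{The momentum distribution}

Put $Q=1-|\Omega\rangle\langle\Omega|$ and $A_p=\sum_xe^{ip\cdot x}T_xY_\epsilon T_x^\dagger$, so that $\Pi_pY_\epsilon\Omega=A_p\Omega/M$. The standard double commutator estimate \cite{Horsch1988} gives
\begin{align}
\Delta\|QA_p\Omega\|^2\leq\av{A_p^\dagger(H_1-E_1)A_p}_\Omega\leq\av{[A_p^\dagger,[H_1,A_p]]}_\Omega\leq C_\epsilon M.
\end{align}
The last step holds because only translates at bounded separation contribute, and each contribution is bounded by \eqref{word}. Combining this with \eqref{local}, we have for every set of momenta
\begin{align}
\|\Pi_\cA Q\Phi\|\leq C\epsilon+C_\epsilon\sqrt{|\cA|/M}.
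\end{align}
Thus the excited part of $\Phi$ has vanishing weight on any set of $o(M)$ momenta.

Taking a single momentum gives $V-Z\to0$ and $\max_{p\neq0}\pi(p)\to0$, which proves the last two statements in \eqref{main}. Next, take the nonzero momenta with $\pi(p)>(\log M)/M$. There are fewer than $M/\log M$ of them, so their weight vanishes. The other nonzero momenta give
\begin{align}
\SvN\geq(1-V-o(1))\log(M/\log M),
\end{align}
which matches \eqref{upper}.

Finally, \eqref{spread} with $\cA=\{0\}$ gives $1-V\geq cg^2$. Projecting $h\Phi=\lambda\Phi$ with $Q$ gives $\Delta\|Q\Phi\|\leq|g|\,\|(n_0-\nu_1)\Phi\|$, and hence $1-V\leq1-Z\leq Cg^2$. This completes the proof of theorem~\ref{law}.

\section{A finite density of impurities}
\label{finite}

When $N_2$ is proportional to $M$, the total momentum carries only a small part of the information shared by the species. We therefore turn to their occupations. Let $I$ be the classical mutual information between the configurations $(n_x)$ and $(m_x)$, sampled from $\Psi^2$. Measuring the impurities prepares an ensemble of pure states with average $\rho_1$, so the Holevo bound \cite{Holevo1973} gives $I\leq\SvN$. We measure the mixing of the species by
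\begin{align}
\delta={\rm Prob}(n_x\geq1\text{ and }m_x\geq1).
\end{align}

\begin{theorem}\label{volume}
Fix real $U_1,U_2$, a coupling $g\neq0$ and $\delta_0>0$, and let $\nu_-\leq\nu_1,\nu_2\leq\nu_+$. If $\delta\geq\delta_0$, then for large $L$,
\begin{align}
cM\leq I\leq\SvN\leq CM.
\end{align}
If $U_1,U_2>0$, there are $g_1,\delta_0>0$ such that $\delta\geq\delta_0$ holds for all $|g|\leq g_1$ and all large $L$.
\end{theorem}

The upper bound again follows from the dimension, $\binom{M+N_2-1}{N_2}\leq2^{M+N_2}$. For the lower bound, we show that a small $I$ would make most blocks of the lattice nearly a product of the two species, and that the energy of such blocks could be lowered. The use of conditioning to obtain approximate product states follows an idea used by Brand\~ao and Harrow \cite{Brandao2016}.

\subsection{Local coherence and mixing}

Consider occupation patterns $\alpha,\beta$ of both species on a fixed bond or cube. Let $\Psi_\alpha=\av{\alpha|\Psi}$ be the corresponding vector on the remaining sites. If the patterns differ by one hop, of amplitude $t_{\alpha\beta}$, we apply lemma~\ref{harnack} with $K=t_{\alpha\beta}(|\alpha\rangle\langle\beta|+{\rm H.c.})$.

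The commutator $[H,K]$ is bounded, apart from single creation or annihilation operators on neighbouring sites. These are controlled by the fillings, so we can take $\Gamma=C$. With $u=|\beta\rangle\otimes\xi$, we obtain $\av{\xi|\Psi_\beta}\geq c\av{\xi|\Psi_\alpha}^3$ for every non-negative $\xi$ of norm at most one. We iterate along a sequence of hops and then set $\xi=\Psi_\alpha$. For any two fixed patterns with the same atom numbers, this shows that
\begin{align}
{\rm Prob}(\alpha)\geq\epsilon>0\quad\Longrightarrow\quad{\rm Prob}(\beta)^{1/2}\geq\av{\Psi_\alpha|\Psi_\beta}\geq c_\epsilon>0.\label{patterns}
\end{align}

We can now prove the last statement of theorem~\ref{volume}. Let $U=\min(U_1,U_2)>0$ and $|g|\leq U/2$. The product of the two uncoupled ground states is a trial state, and $0\leq W\leq(H_1+H_2)/U+(N_1+N_2)/2$. Since $E_\sigma\leq CM$, these facts give
\begin{align}
\av{H_1-E_1}+\av{H_2-E_2}\leq C|g|M.
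\end{align}
Apply lemma~\ref{empty} to each species, packing the lattice with cubes of side $\ell$. The probability that a cube lacks one of the species is then at most $C(|g|+1/\ell)$, which is below $1/2$ for fixed large $\ell$ and small $|g|$. By Markov's inequality, one of a fixed finite set of patterns containing both species has probability at least $c$. Equation~\eqref{patterns} lets us move one atom of each species to the same site, so $\delta\geq\delta_0$.

The condition also holds at strong coupling in the setting of Ref.~\cite{Sarkar2020}. Take $\nu_1=1$ and $\nu_2\leq1$. A Fock state with at most one atom of each species per site has energy $\tau+g\nu_2$ per site, where $\tau=2d(J_1+\nu_2J_2)$. We compare this with the potential energy of $\Psi$, using
\begin{align}
\tfrac12\av{n_x(n_x-1)+m_x(m_x-1)}&\geq\nu_2-\delta,\\
nm&\leq\mathbf 1_{n,m\geq1}+\tfrac34[n(n-1)+m(m-1)].
\end{align}
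For $g>0$, the first inequality gives $\delta\geq\nu_2(1-g/U)-\tau/U$. For $-2U/3\leq g<0$, the two together give $\delta\geq\nu_2-\tau/(U-|g|/2)$. With $d=1$, $J_1=J_2=J$, $U_1=U_2=32J$ and $\nu_2=1/4$, the volume law therefore holds throughout $0<|g|\leq21J$.

\subsection{Conditional states on blocks}

Assume now that $\delta\geq\delta_0$, and consider a bond $(x,y)$ in a fixed direction. By Markov's inequality, one of finitely many patterns $(\mathsf n,\mathsf m)$ on this bond has probability at least $c$ and contains both species at $x$. Let $\mathsf n'$ and $\mathsf m'$ be obtained by moving one atom of the respective species from $x$ to $y$. Define
\begin{align}
K_1=|\mathsf n\rangle\langle\mathsf n'|+{\rm H.c.},\qquad K_2=|\mathsf m\rangle\langle\mathsf m'|+{\rm H.c.},\qquad\mathcal J=i|\mathsf n'\rangle\langle\mathsf n|+{\rm H.c.}
\end{align}
Equation~\eqref{patterns} gives $\av{K_1K_2}\geq\eta>0$ on every translate of the bond, with $\eta$ independent of $M$.

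Let $\ell$ be a multiple of four and $L\geq\ell^2$. Divide the lattice into as many cubes of side $\ell$ as will fit, treating the leftover sites as single-site blocks. Write $H=\sum_BH_B+H_\partial$, where $H_\partial$ contains only the off-diagonal tunnelling between blocks. It involves at most $CM/\ell$ bonds.

Let $e_B$ be the ground state energy of $H_B$, regarded as a function of the two number operators of the block, and put $R_B=H_B-e_B\geq0$. For any allocation of the atoms among the blocks, the product of the block ground states has zero expectation of $H_\partial$. Hence $\sum_Be_B\geq E$, and
\begin{align}
\sum_B\av{R_B}\leq-\av{H_\partial}\leq CM/\ell.\label{excess}
\end{align}

Order the blocks, and let $\omega$ denote the occupations of both species in the blocks before $B$. We define a wavefunction on $B$ by $\psi(\alpha)={\rm Prob}(\alpha|\omega)^{1/2}$, and write $\mathbb E$ for the average over $\omega$. The Cauchy-Schwarz inequality, applied to the sum over later blocks, gives
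\begin{align}
\av{\Psi_\alpha|\Psi_\beta}\leq\mathbb E\,\psi(\alpha)\psi(\beta),
\end{align}
with equality for $\alpha=\beta$. The off-diagonal entries of $R_B$ are non-positive, and those of $K_1K_2$ are non-negative. Therefore
\begin{align}
\mathbb E\av{R_B}_\psi\leq\av{R_B},\qquad\mathbb E\av{K_1K_2}_\psi\geq\eta.\label{inherit}
\end{align}

Let $\psi_1,\psi_2$ be the square roots of the single-species marginals of $\psi^2$. Put $\varphi=\psi_1\otimes\psi_2$ and $\theta_B=\|\psi-\varphi\|$. By Jensen's inequality, the mutual information $I_B(\omega)$ of the distribution $\psi^2$ satisfies $I_B(\omega)\geq-2\log\av{\psi|\varphi}\geq\theta_B^2$.

Now expand each of the three Shannon entropies in $I$ block by block, using the chain rule. Conditioning the two single-species terms on all of $\omega$ can only decrease them, so
\begin{align}
I\geq\sum_B\mathbb E\,I_B(\omega)\geq\sum_B\mathbb E\,\theta_B^2.\label{information}
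\end{align}

\subsection{Lowering the energy of a product state}

In each cube, select $(\ell/4)^d$ bonds in the chosen direction, on a grid of spacing four, so that no term of $H_B$ touches two of them. On a selected bond $j=(x,y)$, let $r$ and $r'$ be the probabilities of $\mathsf m$ and $\mathsf m'$ in $\psi_2$. Define
\begin{align}
F_j=r'|\mathsf m\rangle\langle\mathsf m|-r|\mathsf m'\rangle\langle\mathsf m'|,\qquad A_j=\mathcal JF_j,\qquad Y_j=i[H_B,A_j].
\end{align}
The operator $A_j$ conserves both atom numbers, has norm at most one, and involves only finitely many patterns on the bond.

We have $\av{F_j}_{\psi_2}=0$ by construction, and $\av{\mathcal J}_{\psi_1}=0$ because $\psi_1$ is real. Only the interspecies interaction therefore contributes to $\av{Y_j}_\varphi$. Since $i[W,\mathcal J]=(m_x-m_y)K_1$, we find
\begin{align}
\av{Y_j}_\varphi=g\av{K_1}_{\psi_1}\av{(m_x-m_y)F_j}_{\psi_2}=2g\,rr'\av{K_1}_{\psi_1}.
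\end{align}
Using $\av{K_2}_{\psi_2}\leq2\sqrt{rr'}$ and $0\leq\av{K_1}_{\psi_1}\leq1$, it follows that
\begin{align}
{\rm sgn}(g)\av{Y_j}_\varphi\geq\tfrac12|g|\av{K_1K_2}_\varphi^2.
\end{align}

Let $q_j$ be one plus the mean number of atoms on the sites neighbouring bond $j$. It has the same value in $\psi$ and $\varphi$, and $\mathbb Eq_j\leq C$. As before, the only unbounded factors in $Y_j$ are single creation or annihilation operators on those sites. Thus $\|Y_j\psi\|+\|Y_j\varphi\|\leq C\sqrt{q_j}$, and replacing $\varphi$ by $\psi$ gives
\begin{align}
{\rm sgn}(g)\av{Y_j}_\psi\geq\tfrac12|g|\av{K_1K_2}_\psi^2-C\theta_B\sqrt{q_j}.\label{witness}
\end{align}

Apply the unitary $\exp(-is\,{\rm sgn}(g)\sum_jA_j)$ to $\psi$, with $s>0$. It commutes with $e_B$, and the energy changes due to different bonds add. Each $A_j$ leaves the neighbouring occupations unchanged, so the second derivative of its energy change is at most $Cq_j$ in modulus for all $s$. Since $R_B\geq0$, Taylor's theorem gives
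\begin{align}
0\leq\av{R_B}_\psi-s\,{\rm sgn}(g)\sum_j\av{Y_j}_\psi+Cs^2\sum_jq_j.
\end{align}
We insert \eqref{witness}, average over $\omega$, sum over the cubes, and divide by the number of selected bonds, which is of order $M$. Equations \eqref{excess}, \eqref{inherit} and \eqref{information}, with the Cauchy-Schwarz inequality, then yield
\begin{align}
\tfrac12|g|\eta^2\leq C\Big(\frac{\ell^dI}{M}\Big)^{1/2}+Cs+\frac{C}{s\ell},
\end{align}
where $C$ is independent of $s$ and $\ell$. We choose first $s$ and then $\ell$ so that each of the last two terms is at most $|g|\eta^2/8$. Both choices are independent of $M$, so $I\geq cM$. This proves theorem~\ref{volume}.

\section{Summary and outlook}
\label{Conclusion}

We have determined how interspecies entanglement scales in the ground state of the two-species Bose-Hubbard model. A fixed number of delocalised impurities in a repulsive gas always produces an entropy of order $\log M$ at nonzero coupling. A finite density produces an entropy of order $M$ whenever the species mix. For one impurity in the Mott regimes of theorem~\ref{law}, the visibility fixes both the coefficient of the logarithm and the limiting purity. These results are consistent with the decoupling found for a large reservoir in Ref.~\cite{Sarkar2020}, where the impurity is confined and the reservoir holds a single atom, so that its filling tends to zero.

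The choice of entanglement measure matters for experiments. Interference of two copies \cite{Daley2012,Islam2015} measures the purity, which by \eqref{main} remains close to one at weak coupling even though the von Neumann entropy diverges. At finite density, theorem~\ref{volume} shows that the correlations between images of the two species already give an extensive lower bound on the entropy.

We have not optimised the constants in theorems~\ref{log} and~\ref{volume}. It also remains open whether the coefficient $1-V$ holds in the superfluid phase, where theorem~\ref{log} gives only the order of growth.

\appendix

\section{Proofs of the supporting estimates}
\label{appendix}

\subsection*{Crowded sites (lemma~\ref{crowded})}

Let $H'$ be $H_1$ with the interaction halved at the origin, so that $U_x\in\{U_1/2,U_1\}$. Let $E'(N)$ be its ground state energy, and put $\mu=E'(N_1)-E'(N_1-1)$. We use
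\begin{align}
[H',b_x^\dagger]=2dJ_1b_x^\dagger-J_1\sum_{y\sim x}b_y^\dagger+U_xb_x^\dagger n_x.
\end{align}
In the positive ground state with $N_1-1$ atoms, the uniform condensate as a trial state gives $\sum_xU_x\av{n_x(n_x-1)}\leq2E'(N_1-1)\leq U_1\nu_+^2M$. Summing $\av{b_x(H'-E'(N_1))b_x^\dagger}\geq0$ over $x$, and dropping the negative tunnelling terms, then gives $\mu\leq2dJ_1+U_1\nu_+(\nu_++2)$.

In the ground state of $H'$ with $N_1$ atoms, the inequality $\av{b_x^\dagger(H'-E'(N_1-1))b_x}\geq0$ reads
\begin{align}
U_x\av{n_x(n_x-1)}\leq(\mu-2dJ_1)\av{n_x}+J_1\sum_{y\sim x}\av{b_x^\dagger b_y}\leq C\bar n,
\end{align}
where $\bar n=\max_x\av{n_x}$. At a maximising site this gives $\bar n^2-\bar n\leq C\bar n$. Hence $\bar n\leq C$, and $\av{n_0(n_0-1)}\leq C$. Using this state as a trial state for $H_1$ gives $E_1\leq E'(N_1)+C$. Therefore
\begin{align}
H_1-E_1\geq\tfrac14U_1n_0(n_0-1)-C,
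\end{align}
and the lemma follows by translation invariance.

\subsection*{Empty regions (lemma~\ref{empty})}

The ground state energy per atom, $E_1(N)/N$, is non-decreasing in $N$. To see this, work in first quantisation and sum the $N+1$ Hamiltonians obtained by omitting one of $N+1$ atoms. Each kinetic term occurs $N$ times and each non-negative pair interaction occurs $N-1$ times. Hence $NE_1(N+1)\geq(N+1)E_1(N)$.

We bound this ratio from below by the box method of Ref.~\cite{Lieb1998}. Divide the lattice into boxes with sides between $\ell_1$ and $2\ell_1$, where $\ell_1^d\geq2/\nu_-$, and discard the non-negative bond terms between boxes. Two atoms in a box have energy at least some $2\gamma>0$, since zero kinetic energy requires a constant wavefunction, whose interaction energy is positive. The same monotonicity holds in each box, so $k$ atoms have energy at least $\gamma(k-1)$. Thus $E_1\geq\gamma N_1/2$, and
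\begin{align}
E_1(N_1+k)\geq E_1+\gamma k/2\qquad(k\geq0).\label{addition}
\end{align}

Now take a normalised state with a definite atom number in each of the given cubes, and suppose that $r$ cubes are empty. In each empty cube insert $k=\lfloor\epsilon\ell^d\rfloor$ atoms in the lowest Dirichlet mode, a product of sine functions. Tunnelling across the boundary has zero expectation before and after the insertion. The energy therefore increases by at most $Crk(\ell^{-2}+\epsilon)$, which is below $\gamma rk/4$ for fixed small $\epsilon$ and large $\ell$. By \eqref{addition}, the original energy was at least $E_1+\gamma rk/4$.

Let $H_\partial$ be the off-diagonal tunnelling on the bonds in $\partial$. Then $H_1-H_\partial$ is exactly the part of $H_1$ that is block diagonal in the atom numbers of the cubes. We have shown that $H_1-H_\partial-E_1\geq c\ell^d\sum_BP_B$. The bound $H_\partial\geq-J_1\sum_\partial(n_x+n_y)$ completes the proof.

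\subsection*{Tunnelling (lemma~\ref{harnack})}

The matrix $\mathcal Q=H-E+K$ has non-positive off-diagonal entries, so $e^{-s\mathcal Q}$ has non-negative entries. Its quadratic form does not increase when a vector is replaced by its absolute value, and on non-negative vectors it is at least that of $H-E$. Hence $\mathcal Q\geq0$. Since $\mathcal Q\Psi=K\Psi$, we have, entry by entry,
\begin{align}
\Psi=e^{-t\mathcal Q}\Psi+\int_0^te^{-s\mathcal Q}K\Psi\,ds\geq\int_0^te^{-s\mathcal Q}K\Psi\,ds.
\end{align}
The inequality $(1-e^{-x})^2\leq x$ for $x\geq0$ gives $\|(1-e^{-s\mathcal Q})K\Psi\|^2\leq s\Gamma$. With $a=\av{u|K\Psi}$ and $t=a^2/\Gamma$, we obtain
\begin{align}
\av{u|\Psi}\geq\int_0^t\big(a-\sqrt{s\Gamma}\big)\,ds=\frac{a^3}{3\Gamma}.
\end{align}

\subsection*{Occupations near impurities (lemma~\ref{moments})}

At fixed $N_2$ the operator $H_2$ is bounded uniformly in $M$. Lemma~\ref{crowded} holds in each impurity configuration, so $n_X^2\leq CD$ and $|gW|\leq D/2+C$. The product of $\Omega$ with any impurity configuration has energy at most $E_1+C$. It follows that
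\begin{align}
|E-E_1|\leq C,\qquad\|H_0-D\|\leq C,\qquad H-E\geq D/2-C.\label{apriori}
\end{align}

For the exponential moment we use a weighted estimate of Agmon type \cite{Agmon1982}. Let $X$ maximise $\av{(1+n_X)e^{n_X}}$ over all markers, call the maximum $\Theta$, and put $F=e^{n_X/2}$. The eigenvalue equation gives
\begin{align}
\av{F(H-E)F}&=\tfrac12\sum_{\alpha\neq\beta}|H_{\alpha\beta}|(F_\alpha-F_\beta)^2\Psi_\alpha\Psi_\beta\nonumber\\
&\leq\tfrac12\sum_{\alpha\neq\beta}|H_{\alpha\beta}|(F_\alpha-F_\beta)^2\Psi_\alpha^2,
\end{align}
where $\alpha,\beta$ here run over full Fock configurations.

A majority hop contributes only if it joins $X$ to a neighbour $y$. Its weight is then at most $C(1+n_X+n_y)e^{n_X}$, and $n_ye^{n_X}\leq n_Xe^{n_X}+n_ye^{n_y}$. There are at most $2dN_2$ impurity hops from each configuration, which we enumerate. Each has weight at most $C(e^{n_X}+e^{n_{X'}})$, where $X'$, the marked site after that hop, is another marker. Thus $\av{F(H-E)F}\leq C\Theta$, and \eqref{apriori} gives
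\begin{align}
\av{n_X^2e^{n_X}}\leq C\Theta=C\av{(1+n_X)e^{n_X}}.
\end{align}
This forces $\Theta\leq C$.

For a product $Y$ of $r$ operators at marked sites, $Y^\dagger Y$ is diagonal and at most $\prod_{i=1}^r(n_{X_i}+r)$. H\"older's inequality therefore bounds $\|Y\Psi\|$ for every local polynomial. Finally,
\begin{align}
H_0Y\Psi=[H_1,Y]\Psi-gYW\Psi+H_2Y\Psi-YH_2\Psi.
\end{align}
The first two terms are local polynomials acting on $\Psi$, and the third is bounded because $H_2$ is. In the fourth, we expand $H_2$ into its diagonal part and the enumerated hops. After each hop, $Y$ is again a local polynomial with different markers, so the Cauchy-Schwarz inequality bounds this term as well. With \eqref{apriori}, we obtain $\|DY\Psi\|\leq C$.

\end{document}
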